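# Hochschild cohomology with line bundle coefficients as a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Yoneda product on Hochschild cohomology with coefficients in line bundles, for every smooth complex variety. After the Duflo twist of the Hochschild–Kostant–Rosenberg isomorphism, it is the wedge product of polyvector fields, corrected by the exponential of half a first Chern class. In particular we compute the ring structure of Orlov's derived invariant, the Hochschild–Serre algebra. For a projective variety this algebra is graded commutative if and only if the first Chern class vanishes. We also show that the algebra of pluricanonically twisted polyvector fields is a derived invariant.

## 1 Introduction and summary

Let $X$ be a smooth quasi-projective variety of dimension $n$ over $\mathbb C$, with canonical bundle $\omega$. For a line bundle $L$ on $X$ put
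$$
\mathrm{HH}^i(X,L)=\operatorname{Ext}^i_{X\times X}(\mathcal O_\Delta,\Delta_*L),\qquad
\mathrm{HT}^i(X,L)=\bigoplus_{p+q=i}H^q\big(X,\textstyle\bigwedge^pT_X\otimes L\big).
$$
The Hochschild–Kostant–Rosenberg (HKR) map $I$ identifies these two vector spaces [Ye]. Both carry products which tensor the coefficients, the Yoneda product and the wedge product respectively. The map $I$ does not respect them.

The most important coefficients are the powers of $\omega$, which correspond to the powers of the Serre functor. Orlov [Or] showed that for projective $X$ the bigraded algebra
$$
\mathrm{HA}(X)=\bigoplus_{i,k\in\mathbb Z}\mathrm{HH}^i(X,\omega^k)
$$
depends only on the derived category. It contains the canonical ring, Hochschild cohomology (weight $k=0$) and Hochschild homology (weight $k=1$). It appears as Hochschild–Serre cohomology in [BFK], and as the Serre–Hochschild plane in [Ar], where it is described additively through $I$.

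Three parts of its product are known.

- The product in weight $0$ is given by Kontsevich's theorem [Ko], proved by Calaque and Van den Bergh [CV].
- The action of weight $0$ on weight $1$ is the subject of a conjecture of Căldăraru [Că]. It was proved in [HN] for trivial $\omega$, and in [CRV] in general.
- The trace of a product of two classes of weight $1$ is the Mukai pairing, computed by Markarian [Ma] and Ramadoss [Ra2].

To our knowledge, no formula for the product in arbitrary weights has been available. We give one, for arbitrary line bundles.

### The product formula

Classes in $\bigoplus_pH^p(X,\Omega^p)$ act on $\mathrm{HT}^*(X,L)$ by contraction, written $\lrcorner$. Let $\hat A=\prod_j\frac{t_j/2}{\sinh(t_j/2)}$, where the $t_j$ are the Chern roots of $T_X$, and set $J(v)=I(\hat A^{1/2}\lrcorner\,v)$. We prove (Theorem 3.4):

**Theorem.** For all line bundles $L,M$ and all $v\in\mathrm{HT}^*(X,L)$, $w\in\mathrm{HT}^*(X,M)$,
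$$
J(v)\cdot J(w)=J\Big(\big(e^{-c_1(M)/2}\lrcorner\,v\big)\wedge w\Big).
$$

No properness is needed. The case of trivial $L$ and $M$ is the multiplicative part of Kontsevich's theorem, which our proof does not use.

### The Hochschild–Serre algebra

For powers of $\omega$ the correction survives in just one pair of weights. In Section 4 we deduce:

**Corollary.** Let $X$ be smooth and projective.

1. Under $J$, the product of $\mathrm{HA}(X)$ is the wedge product unless both factors have weight $1$. In that case it is $(e^{c_1(X)/2}\lrcorner\,v)\wedge w$.
2. $\mathrm{HA}(X)$ is graded commutative if and only if $c_1(X)=0$ in $H^1(X,\Omega^1)$.
3. The bigraded algebra $\bigoplus_{i,k}\mathrm{HT}^i(X,\omega^k)$ with its wedge product, together with the operator $c_1(X)\lrcorner$, is a derived invariant.

### Method and related work

By work of Kapranov [Ka], Markarian [Ma] and Ramadoss [Ra1], the object $T_X[-1]$ is a Lie algebra in the derived category, and $I$ is its Poincaré–Birkhoff–Witt map. Kontsevich's theorem is then the analogue of Duflo's theorem. Roberts and Willerton [RW] used this dictionary for holomorphic symplectic manifolds.

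Our argument is that of Kashiwara and Vergne [KV], who derived Duflo's theorem from two equations later solved by Alekseev and Meinrenken [AM]. We carry it out inside the derived category. There a line bundle is a character of $T_X[-1]$, and a class with coefficients in it is a semi-invariant distribution. For ordinary Lie algebras, semi-invariants already occur in Duflo's work [Du]. What we add is the calculation of the term that the characters leave behind, which does not vanish in the geometric setting.

### Cases not covered

We do not treat coefficients of higher rank or positive characteristic. We also make no statement about Gerstenhaber brackets.

## 2 Lie theory in the derived category

In this section we fix conventions and state the two published results on which the proof rests, Theorems 2.1 and 2.3.

We work in the symmetric monoidal category $\mathcal D=D^b(\operatorname{Coh}X)$ with unit $\mathbb 1=\mathcal O_X$. Every object is dualisable. All Koszul signs are supplied by the symmetry of $\mathcal D$, and we do not display them.

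### 2.1 The two products

Put
$$
\mathfrak g=T_X[-1],\qquad S=\operatorname{Sym}(\mathfrak g^*)=\bigoplus_{p=0}^n\Omega^p[p].
$$
Then $S$ is the free commutative algebra on $\mathfrak g^*$. It has a coproduct $\mu\colon S\to S\otimes S$ for which $\mathfrak g^*$ is primitive. We have
$$
\mathrm{HT}^i(X,L)=\operatorname{Hom}(S,L[i]),\qquad v\wedge w=(v\otimes w)\circ\mu .
$$
For $\alpha\in\operatorname{Hom}(\mathbb 1,S)=\bigoplus_pH^p(X,\Omega^p)$, the contraction $\alpha\lrcorner\,v$ is $v$ precomposed with multiplication by $\alpha$. Contractions commute with each other. Contraction with a class in $H^1(X,\Omega^1)$ is a derivation of the wedge product, of degree $0$.

We regard kernels on $X\times X$ as functors from the first factor to the second. For $\xi\in\mathrm{HH}^*(X,L)$ and $\eta\in\mathrm{HH}^*(X,M)$, the Yoneda product is
$$
\xi\cdot\eta=(\xi\otimes p_2^*M)\circ\eta .
$$
Let $U=Rp_{2*}R\mathcal Hom(\mathcal O_\Delta,\mathcal O_\Delta)$, an associative algebra in $\mathcal D$. Then $\mathrm{HH}^i(X,L)=\operatorname{Hom}(\mathbb 1,L[i]\otimes U)$, and the Yoneda product is induced by the multiplication of $U$. Since $\mathcal O_\Delta$ is the kernel of the identity functor, $U$ acts naturally on every object of $\mathcal D$.

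### 2.2 The Atiyah class

**Theorem 2.1** ([Ka], [Ma], [Ra1]; see also [RW]). There is a morphism $\theta\colon\mathfrak g\to U$ with the following properties.

1. It acts on each $E\in\mathcal D$ by the Atiyah class $\rho_E\colon\mathfrak g\otimes E\to E$. These morphisms are natural in $E$, compatible with shifts, and satisfy $\rho_{E\otimes F}=\rho_E\otimes1+1\otimes\rho_F$.
2. The morphism $\rho_{\mathfrak g}$ is a Lie bracket on $\mathfrak g$, and $\theta$ takes it to the commutator of $U$.
3. Symmetrised multiplication $\operatorname{Sym}(\mathfrak g)\to U$ is an isomorphism. It induces the HKR map $I$.

We fix the sign of Chern classes by using $\rho$ as the Atiyah class. For a line bundle $L$ we have $\rho_L=\chi_L\otimes 1_L$, where $\chi_L\colon\mathfrak g\to\mathbb 1$ is $c_1(L)$. Naturality of $\rho$ with respect to $\chi_L$, together with $\rho_{\mathbb 1}=0$, shows that $\chi_L$ vanishes on brackets.

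### 2.3 Generic elements

The following device turns identities in $\mathcal D$ into identities in ordinary algebras. Let $Q=S\otimes S$ and
$$
R=\operatorname{Hom}(\mathbb 1,Q),\qquad
\mathfrak L=\operatorname{Hom}(\mathbb 1,Q\otimes\mathfrak g),\qquad
\mathfrak A=\operatorname{Hom}(\mathbb 1,Q\otimes\mathcal End\,\mathfrak g).
$$
These are a commutative algebra, a Lie algebra and an associative algebra. They are graded by the symmetric degree in $Q$, which is at most $2n$. We have maps $\operatorname{ad}\colon\mathfrak L\to\mathfrak A$ and $\operatorname{tr}\colon\mathfrak A\to R$, and the trace vanishes on commutators. An element of $R$ will also denote the endomorphism of $Q$ given by multiplication with it.

Coevaluation $\mathbb 1\to\mathfrak g^*\otimes\mathfrak g$, followed by the inclusion of $\mathfrak g^*$ into the first or second factor of $Q$, gives elements $x,y\in\mathfrak L$ of degree one. Every Lie series can be evaluated on $x,y$ and becomes a finite sum. Freeness of $S$ has two consequences.

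- Each $a\in\mathfrak L$ determines a unique algebra map $a^*\colon S\to Q$ taking the coevaluation to $a$. For example, $(x+y)^*=\mu$.
- A derivation $D$ of $Q$ is determined by $Dx,Dy\in\mathfrak L$, which can be prescribed arbitrarily. It acts on $R$, $\mathfrak L$ and $\mathfrak A$ by derivations, compatibly with $\operatorname{ad}$ and $\operatorname{tr}$.

Let $z=\log(e^xe^y)\in\mathfrak L$.

**Lemma 2.2.** For $v\in\mathrm{HT}^*(X,L)$ and $w\in\mathrm{HT}^*(X,M)$ we have
$$I(v)\cdot I(w)=I\big((v\otimes w)\circ z^*\big).$$

*Proof.* By Theorem 2.1(3), $I(v)=(v\otimes1_U)\circ e^{\theta x}$, where $e^{\theta x}\in\operatorname{Hom}(\mathbb 1,S\otimes U)$. Hence
$$I(v)\cdot I(w)=(v\otimes w\otimes1_U)\circ(e^{\theta x}e^{\theta y}).$$
By Theorem 2.1(2), $\theta$ induces a Lie map from $\mathfrak L$ to the associative algebra $\operatorname{Hom}(\mathbb 1,Q\otimes U)$. The Baker–Campbell–Hausdorff formula in that algebra gives $e^{\theta x}e^{\theta y}=e^{\theta z}=(z^*\otimes1_U)\circ e^{\theta x}$. ∎

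For $a\in\mathfrak L$ of positive degree, define
$$
\ell(a)=\operatorname{tr}h(\operatorname{ad}a),\qquad h(s)=\tfrac12\log\frac{\sinh(s/2)}{s/2}.
$$
The element $\operatorname{ad}x$ is the Atiyah class of $T_X[-1]$, and the trace on $T_X[-1]$ is minus the trace on $T_X$. Therefore, in the first factor of $Q$,
$$
\operatorname{tr}\operatorname{ad}x=c_1(\omega),\qquad e^{\ell(x)}=\hat A^{1/2}. \tag{2.1}
$$

### 2.4 The Kashiwara–Vergne equations

For a Lie series $a(x,y)$, let $\partial_xa$ be the series in $\operatorname{ad}x,\operatorname{ad}y$ defined by
$$a(x+\epsilon e,y)=a(x,y)+\epsilon\,(\partial_xa)(e)+O(\epsilon^2),$$
and define $\partial_ya$ likewise. To a pair of Lie series $(a,b)$ we attach a derivation and a divergence:
$$
D_{a,b}\,x=[x,a],\qquad D_{a,b}\,y=[y,b],\qquad
\operatorname{div}(a,b)=\operatorname{tr}\big(\operatorname{ad}x\circ\partial_xa+\operatorname{ad}y\circ\partial_yb\big).
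$$

**Theorem 2.3** ([AM]; see also [AT]). There are Lie series $A(x,y)$ and $B(x,y)$ such that
$$
x+y-\log(e^ye^x)=(1-e^{-\operatorname{ad}x})A+(e^{\operatorname{ad}y}-1)B \tag{2.2}
$$
and, in every finite-dimensional Lie algebra,
$$
\operatorname{div}(A,B)=\tfrac12\operatorname{tr}\Big(\frac{\operatorname{ad}x}{e^{\operatorname{ad}x}-1}+\frac{\operatorname{ad}y}{e^{\operatorname{ad}y}-1}-\frac{\operatorname{ad}z}{e^{\operatorname{ad}z}-1}-1\Big). \tag{2.3}
$$

Equation (2.3) in fact holds as an identity of cyclic words in the letters $\operatorname{ad}x$ and $\operatorname{ad}y$. To see this, take $x,y\in\mathf{gl}_N$ and subtract (2.3) for $\mathfrak{gl}_N$ from (2.3) for $\mathfrak{gl}_N\ltimes\mathbb C^N$. What remains is the same identity for traces on $\mathbb C^N$. These traces separate cyclic words of bounded length once $N$ is large. Hence (2.3) also holds in $R$.

Write the linear terms of $A$ and $B$ as $A_1=\alpha x+\beta y$ and $B_1=\gamma x+\delta y$. The degree one part of (2.3) and the degree two part of (2.2) give
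$$
\alpha=\delta=0,\qquad \beta-\gamma=\tfrac12 . \tag{2.4}
$$

## 3 The product formula

In this section we prove the main theorem. Section 3.1 establishes an integration by parts formula, in which the line bundles contribute an extra term. Section 3.2 deforms $z$ into $x+y$. The two are combined in Section 3.3.

Fix line bundles $L$ and $M$. We call a morphism out of $Q$ *decomposable* if it has the form $v\otimes w$, with $v\in\mathrm{HT}^*(X,L)$ and $w\in\mathrm{HT}^*(X,M)$.

### 3.1 Integration by parts

**Lemma 3.1.** For every decomposable $\varphi$ and all Lie series $a,b$,
$$
\varphi\circ\big(D_{a,b}+\operatorname{div}(a,b)\big)=\varphi\circ\big(\chi_L(a)+\chi_M(b)\big).
$$

*Proof.* By linearity and symmetry we may take $b=0$. Let $\rho^1=\rho_S\otimes1_S\colon\mathfrak g\otimes Q\to Q$ be the action on the first factor. It has three properties.

- It is an action by derivations, because the multiplication of $S$ is a morphism in $\mathcal D$.
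- For $e\in\mathfrak g$ it satisfies $\rho^1_ex=[x,e]$ and $\rho^1_ey=0$. The first equation is naturality of $\rho$ with respect to the coevaluation, which reads $\rho^1_ex+[e,x]=0$.
- It satisfies $\varphi\circ\rho^1=\chi_L\otimes\varphi$ for $\varphi=v\otimes w$. This is naturality of $\rho$ with respect to $v\colon S\to L[i]$.

Here and below, a formula involving $e\in\mathfrak g$ abbreviates an equality of morphisms with an additional input $\mathfrak g$.

Consider the composite
$$
K\colon\ Q\xrightarrow{\ a\otimes1\ }Q\otimes\mathfrak g\otimes Q\longrightarrow\mathfrak g\otimes Q\xrightarrow{\ \rho^1\ }Q,
$$
whose middle arrow multiplies the two copies of $Q$. The third property gives $\varphi\circ K=\varphi\circ\chi_L(a)$.

By the Leibniz rule, $K$ is a sum of two terms. In the first, $\rho^1$ acts on the input. This term is the derivation with $x\mapsto[x,a]$ and $y\mapsto0$, that is, $D_{a,0}$.

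In the second, $\rho^1$ acts on the $Q$-component of $a$, and its $\mathfrak g$-argument is the $\mathfrak g$-component of the same $a$. This term is multiplication by the trace of
$$
e\longmapsto\rho^1_ea=(\partial_xa)([x,e]).
$$
That trace is $\operatorname{div}(a,0)$. Thus $K=D_{a,0}+\operatorname{div}(a,0)$. ∎

**Corollary 3.2.** For $v\in\mathrm{HT}^*(X,L)$ and $w\in\mathrm{HT}^*(X,M)$,
$$
c_1(L)\lrcorner\,v=c_1(\omega)\lrcorner\,v, \tag{3.1}
$$
$$
\big(c_1(M)\lrcorner\,v\big)\wedge w=-\,v\wedge\big(c_1(L)\lrcorner\,w\big). \tag{3.2}
$$

*Proof.* For (3.1), apply Lemma 3.1 with $(a,b)=(x,0)$, taking $M$ trivial and $w$ the counit of $S$. The derivation vanishes, and the divergence is $c_1(\omega)$ by (2.1).

For (3.2), take $(a,b)=(y,x)$. The divergence vanishes. Moreover $D_{y,x}(x+y)=0$, so $D_{y,x}\circ\mu=0$. Lemma 3.1 therefore gives
$$
\varphi\circ\big(\chi_L(y)+\chi_M(x)\big)\circ\mu=0 \tag{3.3}
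$$
for $\varphi=v\otimes w$. This is (3.2). ∎

### 3.2 From the Campbell–Hausdorff series to the sum

This step is the calculation of [KV]. We include it to confirm that it uses only operations available in $\mathcal D$.

Put $\Lambda=\ell(x)+\ell(y)-\ell(z)\in R$. For a scalar $t$, set
$$
z_t=t^{-1}z(tx,ty),\quad A_t=t^{-1}A(tx,ty),\quad B_t=t^{-1}B(tx,ty),\quad\Lambda_t=\Lambda(tx,ty).
$$
All of these are polynomial in $t$. Define
$$
F_t=e^{\Lambda_t}\circ z_t^*\colon S\to Q,
$$
so that $F_0=\mu$ and $F_1=e^\Lambda\circ z^*$.

**Lemma 3.3.** $\ \partial_tF_t=\big(D_{A_t,B_t}+\operatorname{div}(A_t,B_t)\big)\circ F_t$.

*Proof.* Let $D=D_{A,B}$, and let $N$ be the Euler derivation, with $Nx=x$ and $Ny=y$. In the completed free associative algebra, (2.2) gives
$$
(N-D)(e^xe^y)=e^x\Big(x+y-(1-e^{-\operatorname{ad}x})A-(e^{\operatorname{ad}y}-1)B\Big)e^y=e^x\log(e^ye^x)\,e^y=z\,e^z .
$$
The differential of the exponential is injective, so
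$$
(N-D)z=z. \tag{3.4}
$$

For any derivation $D'$ of $Q$, cyclicity of the trace gives
$$D'\ell(a)=\operatorname{tr}\big(h'(\operatorname{ad}a)\operatorname{ad}(D'a)\big).$$
In particular $D\ell(x)=D\ell(y)=0$. Put
$$
\kappa(s)=s\,h'(s)=\tfrac12\Big(\frac s{e^s-1}-1+\frac s2\Big).
$$
Using (3.4) we obtain
$$
(N-D)\Lambda=\operatorname{tr}\big(\kappa(\operatorname{ad}x)+\kappa(\operatorname{ad}y)-\kappa(\operatorname{ad}z)\big)=\operatorname{div}(A,B). \tag{3.5}
$$
The last equality is (2.3). The terms $s/2$ drop out because $z-x-y$ is a sum of brackets.

Separating homogeneous components in (3.4) and (3.5) gives
$$
\partial_tz_t=D_{A_t,B_t}z_t,\qquad
\partial_t\Lambda_t=D_{A_t,B_t}\Lambda_t+\operatorname{div}(A_t,B_t).
$$
Both $\partial_tz_t^*$ and $D_{A_t,B_t}\circ z_t^*$ are derivations along the algebra map $z_t^*$. By the first equation they agree on $\mathfrak g^*$, so they are equal. The lemma now follows from the second equation and the Leibniz rule. ∎

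### 3.3 Proof of the formula

**Theorem 3.4.** Let $X$ be a smooth quasi-projective complex variety, and let $L,M$ be line bundles on $X$. For $v\in\mathrm{HT}^*(X,L)$ and $w\in\mathrm{HT}^*(X,M)$ we have $J(v)\cdot J(w)=J(v\star w)$, where
$$
v\star w=\big(e^{-c_1(M)/2}\lrcorner\,v\big)\wedge w .
$$

*Proof.* Let $\varphi=v\otimes w$.

*Step 1: reduction to $F_1$.* By (2.1), $J(v)=I(v\circ e^{\ell(x)})$. Since $z^*$ is an algebra map taking $x$ to $z$, we have $z^*\circ e^{\ell(x)}=e^{\ell(z)}\circ z^*$. Lemma 2.2 therefore gives
$$
J(v)\cdot J(w)=I\big(\varphi\circ e^{\ell(x)+\ell(y)}\circ z^*\big)=I\big(\varphi\circ F_1\circ e^{\ell(x)}\big)=J(\varphi\circ F_1).
$$

*Step 2: solving the differential equation.* The characters $\chi_L$ and $\chi_M$ vanish on brackets. By (2.4), the element
$$
\lambda=\chi_L(A_t)+\chi_M(B_t)=\beta\chi_L(y)+\gamma\chi_M(x)
$$
does not depend on $t$. It is the sum of an element of the first factor of $Q$ and an element of the second. Hence $\varphi_t=\varphi\circ e^{(1-t)\lambda}$ is decomposable for every $t$. Lemmas 3.3 and 3.1 give
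$$
\partial_t(\varphi_t\circ F_t)=-\varphi_t\circ\lambda\circ F_t+\varphi_t\circ\lambda\circ F_t=0 .
$$
Comparing $t=1$ with $t=0$ yields $\varphi\circ F_1=\varphi\circ e^\lambda\circ\mu$.

*Step 3: removing the choice of $A$ and $B$.* By (2.4),
$$
\lambda=\beta\big(\chi_L(y)+\chi_M(x)\big)-\tfrac12\chi_M(x).
$$
Precomposing $\varphi$ with a polynomial in $\chi_M(x)$ and $\chi_L(y)$ gives a sum of decomposable morphisms. So (3.3) shows that every term of $e^\lambda$ containing the first summand of $\lambda$ contributes zero. Thus
$$
\varphi\circ F_1=\varphi\circ e^{-\chi_M(x)/2}\circ\mu=v\star w .\qquad∎
$$

**Remark 3.5.** Contraction with $c_1(X)$ is a derivation of $\star$, so $e^{c_1(X)/4}\lrcorner$ is an automorphism for $\star$. Since $\operatorname{td}_X^{1/2}=e^{c_1(X)/4}\hat A^{1/2}$, the theorem holds unchanged with $\operatorname{td}_X^{1/2}$ in place of $\hat A^{1/2}$.

## 4 Applications and examples

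In this section we specialise Theorem 3.4 to powers of a single line bundle, prove the corollary of the introduction, and compute some products explicitly. Throughout, $c=c_1(X)=-c_1(\omega)\in H^1(X,\Omega^1)$.

### 4.1 Roots of the canonical class

**Proposition 4.1.** Let $L$ be a line bundle with $c_1(\omega)=r\,c_1(L)$ for some $r\in\mathbb Q$. For $v\in\mathrm{HT}^*(X,L^k)$ and $w\in\mathrm{HT}^*(X,L^l)$,
$$
v\star w=\begin{cases}(e^{c/2}\lrcorner\,v)\wedge w&\text{if }k=l=r,\\ v\wedge w&\text{otherwise.}\end{cases}
$$

*Proof.* By (3.1), $(k-r)\,c_1(L)\lrcorner$ vanishes on $\mathrm{HT}^*(X,L^k)$. If $k\ne r$, the exponential in Theorem 3.4 therefore acts as the identity.

If $l\neq r$, then $c_1(L)\lrcorner\,w=0$. By (3.2), $(c_1(L^l)\lrcorner\,v')\wedge w=0$ for all $v'\in\mathrm{HT}^*(X,L^k)$, so again only the constant term of the exponential contributes.

If $k=l=r$, then $-c_1(L^l)=c$. ∎

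The choice $L=\omega$ gives part 1 of the corollary. The proposition also covers $L=\mathcal O(1)$ on any smooth complete intersection, and every line bundle on a variety with $c=0$.

### 4.2 Commutativity and derived invariance

Now let $X$ be connected and projective, and write $P_k=\mathrm{HT}^*(X,\omega^k)$. The top-degree part of $P_2$ is
$$\mathrm{HT}^{2n}(X,\omega^2)=H^n(X,\omega)\cong\mathbb C .$$
Let $\int\colon P_2\to\mathbb C$ be the projection onto it. By Serre duality, $\int v\wedge w$ is a perfect pairing on $P_1$.

**Corollary 4.2.** The algebra $\mathrm{HA}(X)$ is graded commutative, with respect to the cohomological degree, if and only if $c=0$.

*Proof.* By Proposition 4.1, only pairs $v,w\in P_1$ can fail to commute. For these, (3.2) reads $(c\lrcorner\,v)\wedge w=-v\wedge(c\lrcorner\,w)$, and hence
$$
v\star w-(-1)^{|v||w|}\,w\star v=\big(2\sinh(c/2)\lrcorner\,v\big)\wedge w .
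$$
This vanishes if $c=0$.

Suppose $c\ne0$, and let $v$ be the canonical section of $\bigwedge^nT_X\otimes\omega\cong\mathcal O_X$. The component of $2\sinh(c/2)\lrcorner\,v$ in
$$H^1(X,\textstyle\bigwedge^{n-1}T_X\otimes\omega)\cong H^1(X,\Omega^1)$$
is $\pm c\neq0$. Since the pairing is perfect, some $w$ gives a non-zero commutator. ∎

**Corollary 4.3.** Let $X$ and $X'$ be smooth projective varieties with equivalent bounded derived categories. Then there is an isomorphism of bigraded algebras
$$
\Big(\bigoplus_{i,k}\mathrm{HT}^i(X,\omega_X^k),\wedge\Big)\cong\Big(\bigoplus_{i,k}\mathrm{HT}^i(X',\omega_{X'}^k),\wedge\Big)
$$
which intertwines $c_1(X)\lrcorner$ and $c_1(X')\lrcorner$.

*Proof.* By [Or, §2.1], the equivalence induces an isomorphism of bigraded algebras $\mathrm{HA}(X)\cong\mathrm{HA}(X')$, and $\dim X=\dim X'$. It therefore suffices to recover $c\lrcorner$ and $\wedge$ from the bigraded algebra $(\bigoplus_kP_k,\star)$.

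The functional $\int$ is determined up to a scalar by the bigrading. The form $\int v\star w$ on $P_1$ is perfect. So there is a unique operator $\sigma$ on $P_1$ with
$$
\int v\star w=(-1)^{|v||w|}\int w\star\sigma v\qquad\text{for all }v,w\in P_1 .
$$
Proposition 4.1 and (3.2) show that $\sigma=e^{c}\lrcorner$. Thus $c\lrcorner=\log\sigma$ on $P_1$, while $c\lrcorner=0$ on all other weights by (3.1). Finally, in all weights,
$$v\wedge w=(e^{-c/2}\lrcorner\,v)\star w .$$
Indeed, when $v\in P_1$ and $w\in P_l$ with $l\ne1$, relation (3.2) gives $l\,(c\lrcorner\,v)\wedge w=-v\wedge(c\lrcorner\,w)=0$. This settles $l\neq0$. For $l=0$ one uses instead that $\star=\wedge$ by Proposition 4.1, and omits the exponential. So the exponential is needed only for $v,w\in P_1$, and in every other pair of weights $\wedge=\star$. In either case $\wedge$ is determined by $\star$ and $\sigma$. ∎

### 4.3 Examples

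**Example 4.4 (curves).** Let $X$ be a projective curve of genus $g$, and let $e\in H^0(X,T_X\otimes\omega)$ be the canonical section. It has odd degree, and $e\wedge e=0$. However,
$$
\int e\star e=\tfrac12\int(c\lrcorner\,e)\wedge e=\pm(1-g),
$$
where $\int$ is normalised by the degree map. So for $g\neq1$ the algebra $\mathrm{HA}(X)$ contains an odd element with non-zero square.

**Example 4.5 (projective space).** Let $X=\mathbb P^n$ and $L=\mathcal O(1)$, so that $r=-n-1$. By Proposition 4.1, the ring $\bigoplus_k\mathrm{HH}^*(\mathbb P^n,\mathcal O(k))$ is the ring of twisted polyvector fields, except for products of two classes with coefficients in $\omega$.

The space $\mathrm{HT}^*(\mathbb P^n,\omega)$ has the basis $e_a=H^a\lrcorner\,e_0$ for $0\le a\le n$. Here $H$ is the hyperplane class and $e_0$ is the canonical section of $\bigwedge^nT_X\otimes\omega$. For degree reasons, $e_a\wedge e_b=0$ unless $a+b=n$. By (3.2), $e_{n-b}\wedge e_b=(-1)^b\,e_n\wedge e_0$. Hence, with $m=n-a-b$,
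$$
e_a\star e_b=\frac{(-1)^b}{m!}\Big(\frac{n+1}2\Big)^{m}\,e_n\wedge e_0\quad\text{if }m\ge0,
$$
and $e_a\star e_b=0$ if $m<0$.

**Example 4.6 (other coefficients).** For general line bundles the correction is not confined to coefficients in $\omega$. Let $X=C\times Z$, with $C$ a projective curve of genus $g\neq1$ and $Z$ connected. Let $s\neq0$ be a section of a line bundle $N$ on $Z$. Take $L=M=\omega_C\boxtimes N$ and $v=e\boxtimes s$, with $e$ as in Example 4.4. Then $v\wedge v=0$, whereas
$$v\star v=(e\star e)\boxtimes s^2\neq0 .$$
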